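\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}_{I,d}}
\newcommand{\C}{{\mathcal C}_I}
\newcommand{\D}{{\mathcal D}_I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Generation Theorems for Polychromatic Configuration Spaces of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosar found generators for the homology of decreasing polychromatic configuration spaces and of bicolored configuration spaces of $\R^d$, viewed as left modules over the homology of the little discs operad. We give a short, self-contained proof of both theorems, valid over the integers. The main tool is the long exact sequence for cohomology with compact supports.
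\end{abstract}

\maketitle

\section{Introduction}

A no $k$-equal space of $\R^d$ parametrizes labeled points of which at most $k-1$ may share a location. Bj\"orner, Lov\'asz, and Yao met these spaces while bounding the complexity of decision trees \cite{BLY}, and Bj\"orner and Welker computed their homology \cite{BW}. Extending an argument of Baryshnikov for $d=1$ \cite{Bar}, Dobrinskaya and Turchin showed that the little discs operad builds all of this homology from a point and a sphere \cite{DT}.

In a polychromatic configuration space the points have colors, and an ideal $I\subset\N^m$ records which collisions are permitted. Kosar found generators for the homology when $I$ is decreasing and when $m=2$ \cite[Theorems 2.2 and 2.3]{Kos}. The first of these proofs is a double induction starting from the theorem of Dobrinskaya and Turchin. The second adds an auxiliary color for each of certain corners of $I$. It then deforms a cycle repeatedly, controlling two measures of complexity and various distances between points, through an appendix of four lemmas.

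We reprove both theorems without deforming cycles. We divide out the classes supported on configurations that a hyperplane cuts in two, and bound the quotient by exact sequences. One induction on the number of points serves both theorems, and the one-color case is not assumed. A single lemma, Lemma \ref{ends}, replaces the corner colors and the appendix. The argument covers all $d\geq1$, integer coefficients, and ideals that forbid collisions of two points, with no separate cases. We do not revisit the bases and cohomology rings that \cite{Kos} goes on to derive from the two theorems.

Several ideas are borrowed. Pulling one point away from the rest comes from \cite{Bar,DT}. Replacing a collision by a point that may meet no other point comes from \cite{DT}, where it is related to a recursion in \cite{BW}. Kosar uses both, and in the decreasing case our proof is a streamlined form of that argument. Compact supports, and the vanishing phenomena caused by a Euclidean factor, were applied to generalized configuration spaces by Arabia \cite{Ara} and Petersen \cite{Pet}. Lemma \ref{ends} frees one point at a time, as in the proof that a no $k$-equal space is contractible inside the no $(k+1)$-equal space \cite[Section 3]{DT}.

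Section \ref{prelim} contains the definitions and the two theorems. Section \ref{split} proves three lemmas that hold for every ideal. We treat decreasing ideals in section \ref{decreasing} and two colors in section \ref{bicolored}. Section \ref{further} indicates what is missing for more colors.

\section{Preliminaries}\label{prelim}

We fix $d\geq1$ and write $\N=\{0,1,2,\ldots\}$. Coefficients lie in a ring $R$, which is $\Z$ or a field. The standard basis vectors of $\N^m$ are $\vec e_1,\ldots,\vec e_m$, and the \emph{weight} of $\vec n\in\N^m$ is $w_{\vec n}=\sum n_i$. An \emph{ideal} is a nonempty subset $I\subset\N^m$ that is closed under decreasing coordinates.

\begin{defin}
A \emph{colored set} is a finite set $V$ whose elements have colors in $\{1,\ldots,m\}$. The \emph{type} of a subset is the vector counting its elements of each color, and the subset is \emph{allowed} if its type is in $I$. The \emph{clusters} of a configuration $x\in(\R^d)^V$ are the nonempty fibers of $x\colon V\to\R^d$. The \emph{polychromatic configuration space} $M(V)$ consists of the configurations all of whose clusters are allowed. If $V$ has type $\vec n$, we also denote it by $\M(\vec n)$.
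\end{defin}

If $x'$ is close enough to $x$, then every cluster of $x'$ is contained in a cluster of $x$. In particular, $M(V)$ is open in $(\R^d)^V$. It is empty unless all one-element subsets of $V$ are allowed, so we only consider sets $V$ with this property.

Let $\B_d$ be the little discs operad. Let $\B_{I,d}(\vec n)$ be the space of $V$-labeled open discs in the unit disc such that only allowed sets of discs have a common point. Insertion into little discs makes $\B_{I,d}$ a left $\B_d$-module. It does the same for the subspaces $M^\circ(V)\subset M(V)$ of configurations in the open unit disc, and taking centers is a map of modules. This map is a homotopy equivalence. Indeed, choose a continuous $\rho(x)>0$ smaller than the distance from $x(V)$ to the unit sphere and smaller than half the diameter of $x(N)$ for every $N$ that is not allowed. One can shrink all radii to at most $\rho(x)$ and then enlarge them to $\rho(x)$. Also $M^\circ(V)\simeq M(V)$ by scaling. We therefore identify the left $H_*\B_d$-modules $H_*\B_{I,d}$ and $H_*\M$. Relabeling is part of the module structure, and the class of the empty configuration is supplied by $\B_d(0)$.

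\begin{defin}
The minimal elements of $\N^m\setminus I$ are called \emph{critical}, and they form the set $\C$. The ideal $I$ is \emph{decreasing} if a vector $\vec n\notin I$ is critical whenever $\vec n-\vec e_i\in I$ for the largest $i$ with $n_i>0$.
\end{defin}

\begin{theorem}[Kosar]\label{main}
If $I\subset\N^m$ is decreasing, then the groups $H_0\M(\vec e_i)$ for $1\leq i\leq m$ and $H_{(w_{\vec n}-1)d-1}\M(\vec n)$ for $\vec n\in\C$ generate the left module $H_*\M$.
\end{theorem}

For two colors, a second family of generators appears.

\begin{defin}
For an ideal $I\subset\N^2$, let $\D$ be the set of $\vec\ell\in I$ such that neither $\vec\ell+\vec e_1$ nor $\vec\ell+\vec e_2$ lies in $I\cup\C$. The ideal is \emph{rectangular} if it is a product of two ideals of $\N$.
\end{defin}

\begin{theorem}[Kosar]\label{main2}
If $I\subset\N^2$ is not rectangular, then the following groups generate the left module $H_*\M$:
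\begin{itemize}
\item $H_0\M(1,0)$ and $H_0\M(0,1)$;
\item $H_{(w_{\vec n}-1)d-1}\M(\vec n)$ for $\vec n\in\C$;
\item $H_{(w_{\vec\ell}+1)d-2}\M(\ell_1+1,\ell_2+1)$ for $\vec\ell\in\D$.
\end{itemize}
\end{theorem}

In both cases, the proof also shows that one class from each listed group suffices and that the integral homology is free.

\section{Split Classes}\label{split}

All spaces below are locally closed semialgebraic subsets of Euclidean spaces. We use the following textbook properties of cohomology with compact supports; see \cite[Chapter III]{Ive} and \cite[Section 3.3]{Hat}. All the maps commute with change of coefficients.
\begin{enumerate}
\item[(C1)] If $O\subset Z$ is open, then extension by zero, restriction, and a connecting map form an exact sequence
\[
\cdots\to H_c^{k-1}(Z\setminus O)\xrightarrow{\ \delta\ }H_c^k(O)\to H_c^k(Z)\to H_c^k(Z\setminus O)\to\cdots.
\]
Finite topological disjoint unions give direct sums.
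\item[(C2)] If $U\subset Z$ is also open, then extension by zero maps the sequence of $O\cap U\subset U$ to the sequence of $O\subset Z$, and all squares commute.
\item[(C3)] The restriction $H_c^*(D\times\R^d)\to H_c^*(D\times\{0\})$ is zero, since it factors through $H_c^*(D\times[0,\infty))=0$.
\item[(C4)] For open $O\subset\R^n$, Poincar\'e duality gives $H_c^k(O)\cong H_{n-k}(O)$. It identifies extension by zero with the map induced by inclusion. In particular, $H_c^*(\R^d)$ is one copy of $R$ in degree $d$.
\end{enumerate}

\begin{defin}
For a partition $V=V_1\sqcup V_2$ into nonempty sets, let $U_{V_1,V_2}\subset(\R^d)^V$ be the open set where some hyperplane strictly separates $x(V_1)$ from $x(V_2)$. For locally closed $Z\subset(\R^d)^V$, a class in $H_c^*(Z)$ is \emph{split} if it is a sum of classes extended by zero from sets of the form $Z\cap U_{V_1,V_2}$. Let $Q^*(Z)$ be the quotient of $H_c^*(Z)$ by the split classes.
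\end{defin}

By (C2), the maps in (C1) preserve split classes and so induce maps on $Q^*$. We will use only that a surjection on $H_c^*$ built from these maps remains a surjection on $Q^*$. The first lemma reduces both theorems to finding generators of $Q^*(M(V))$.

\begin{lemma}\label{generate}
Suppose that for every colored set $V$ with $|V|\geq2$ there is a class $g_V\in H_c^*(M(V);\Z)$, possibly zero, whose image spans $Q^*(M(V))$ for every $R$. Then $H_*\M$ is generated by the classes of single points and the Poincar\'e duals of the $g_V$. Moreover, each $H_*(M(V);\Z)$ is free.
\end{lemma}

\begin{proof}
Using a partition of unity, choose a unit vector $\theta(x)$, continuous in $x\in U_{V_1,V_2}$, with $\langle x_p-x_q,\theta(x)\rangle>0$ for all $p\in V_1$ and $q\in V_2$. Put $r=1+\max_p|x_p|$. Slide the points of $V_1$ by $r\theta$ and those of $V_2$ by $-r\theta$, and then scale by $1/(2r)$. No cluster changes during this motion. At its end, $x|_{V_1}/r$ and $x|_{V_2}/r$ have been inserted into the discs of radius $1/2$ centered at $\pm\theta/2$. Thus the inclusion of $M(V)\cap U_{V_1,V_2}$ into $M(V)$ factors up to homotopy through the action
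\[
\B_d(2)\times M^\circ(V_1)\times M^\circ(V_2)\to M(V).
\]

Now induct on $|V|$, the case $|V|\leq1$ being clear. The three factors have free integral homology, by induction and because $\B_d(2)\simeq S^{d-1}$. By the K\"unneth theorem and (C4), the dual of a split class is therefore a sum of binary operations applied to classes on smaller sets. This proves generation for $V$ over every $R$. The resulting spanning classes are integral, so $H_*(M(V);\Z)\to H_*(M(V);\Z/p)$ is onto for every prime $p$. By the Bockstein sequence, the finitely generated group $H_*(M(V);\Z)$ has no torsion.
\end{proof}

\begin{defin}
An \emph{augmented set} is a colored set together with finitely many uncolored elements, called \emph{hard points}. A subset containing a hard point is allowed exactly when it has one element. We define $M(V)$ and $Q^*$ for augmented sets as before. For nonempty $N\subset V$, let $M_N\subset(\R^d)^V$ be the set of configurations in which $N$ is a cluster and all other clusters are allowed.
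\end{defin}

Let $V/N$ be obtained from $V$ by replacing $N$ with one hard point. Then $M_N\cong M(V/N)$ is open in the linear subspace where the points of $N$ coincide. A partition of $V/N$ gives a partition of $V$ with the same separation condition, so $Q^*(M_N)$ is a quotient of $Q^*(M(V/N))$. Note that $M_V$ is the diagonal, a copy of $\R^d$.

\begin{defin}
Given $v\in V$, call a set $N\subset V$ containing $v$ \emph{blocking} if $N\setminus v$ is allowed and $N$ is not.
\end{defin}

A blocking set has at least two elements. It has exactly two if it contains a hard point other than $v$.

\begin{lemma}\label{move}
Let $V$ be an augmented set with $|V|\geq2$, let $v\in V$, and let $C$ be the union of the $M_N$ over all blocking sets $N$. Then there is a surjection $\delta\colon Q^{k-1}(C)\to Q^k(M(V))$.
\end{lemma}

\begin{proof}
The set $M(V)$ is open in $P=M(V\setminus v)\times\R^d$, and its complement is $C$. Placing $v$ at $(1+\max_{p\neq v}|x_p|,0,\ldots,0)$ gives a homotopy equivalence $M(V\setminus v)\to P$ with image in $M(V)\cap U_{\{v\},V\setminus v}$. By (C4), the split classes of $M(V)$ map onto $H_c^*(P)$. So any class of $H_c^*(M(V))$ differs by a split class from one that vanishes in $H_c^*(P)$, and the latter is in the image of $\delta$.
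\end{proof}

\begin{lemma}\label{hard}
Suppose that for every augmented set $V$ with $|V|\geq2$, the group $Q^*(M(V))$ is a quotient, ignoring degrees, of a direct sum of groups $Q^*(M_N)$. Suppose that each $N$ in this sum has at least two elements, and exactly two if it contains a hard point. Then $Q^*(M_N)=0$ for every nonempty proper subset $N$ of an augmented set.
\end{lemma}

\begin{proof}
Since $Q^*(M_N)$ is a quotient of $Q^*(M(V/N))$, it suffices to show that $Q^*(M(V))=0$ whenever $|V|\geq2$ and $V$ contains a hard point. If $|V|=2$, the two points are always separated, so every class is split. If $|V|>2$, no $N$ in the sum equals $V$. Each $V/N$ then contains a hard point and satisfies $2\leq|V/N|<|V|$, so every summand vanishes by induction.
\end{proof}

\section{Decreasing Polychromatic Configuration Spaces}\label{decreasing}

\begin{lemma}\label{dec}
Let $I$ be decreasing and let $V$ be an augmented set with $|V|\geq2$. There is a surjection
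\[
\delta\colon\bigoplus_N Q^{k-1}(M_N)\to Q^k(M(V)),
\]
where the sets $N$ are distinct, and each is either a pair containing a hard point or a colored set of critical type.
\end{lemma}

\begin{proof}
Take $v$ of the largest color present in $V$, or any $v$ if all points are hard. A blocking set with a hard point is then a pair. A blocking set without one has critical type, because $I$ is decreasing. In either case all its proper subsets are allowed, so no blocking set contains another. Hence $M_N$ is the closed subset of $C$ where the points of $N$ coincide, and $C$ is the topological disjoint union of the $M_N$. Apply Lemma \ref{move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ be a colored set of type $\vec n$ with $|V|\geq2$. By Lemma \ref{hard}, only a summand with $N=V$ can contribute in Lemma \ref{dec}. So $Q^*(M(V))=0$ unless $\vec n$ is critical, and in that case it is spanned by the image of a generator of $H_c^d(M_V;\Z)=\Z$. This image has degree $d+1$, so its dual has degree $(w_{\vec n}-1)d-1$. Lemma \ref{generate} completes the proof.
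\end{proof}

\section{Bicolored Configuration Spaces}\label{bicolored}

Let $I\subset\N^2$ be an ideal that is not rectangular, and let $V$ be an augmented set with $|V|\geq2$. Write $X$ and $Y$ for its sets of points of colors $1$ and $2$. Suppose for now that $Y\neq\emptyset$, and choose $v\in Y$.

Blocking sets may now be nested. However, if $N\subsetneq N'$ are blocking, then $N'\setminus N\subset X$. Indeed, $N'$ has at least three elements, so it has no hard point. If $N'\setminus N$ contained some $y\in Y$, then $(N\setminus v)\cup\{y\}\subset N'\setminus v$ would be an allowed set of the same type as $N$, which is impossible. Since the cluster of $v$ can only grow in a limit, the set $C$ of Lemma \ref{move} is a topological disjoint union
\begin{equation}\label{pieces}
C=\coprod_{z\text{ hard}}M_{\{v,z\}}\ \sqcup\coprod_{v\in B\subset Y}C_B,
\end{equation}
where $C_B$ is the union of the $M_{A\cup B}$ over those $A\subset X$ for which $A\cup B$ is blocking.

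Fix $B$ with $C_B\neq\emptyset$ and put $b=|B|$. The set $A\cup B$ is blocking exactly when $(|A|,b-1)\in I$ and $(|A|,b)\notin I$. As $I$ is an ideal, the sizes $|A|$ that occur form an interval $\{s,\ldots,t\}$ with $t\leq|X|$. We have
\begin{equation}\label{facts}
(s,b)\in\C\qquad\text{and}\qquad(t+1-s,0)\in I.
\end{equation}
The first statement holds because $(s,b-1)\in I$ and, if $s>0$, minimality of $s$ gives $(s-1,b)\in I$. The second follows from $(t,b-1)\in I$ if $s>0$. If $s=0$ and it failed, then $I$ would contain $(t,b-1)$ but neither $(0,b)$ nor $(t+1,0)$, and so would be rectangular.

We enlarge $C_B$ by letting one more point of $X$ join the cluster of $v$:
\[
Z=\bigcup_{A\subset X,\ s\leq|A|\leq t+1}M_{A\cup B}.
\]
For $x\in Z$, let $A(x)$ be the set of points of $X$ located at $x_v$. Let $S$ and $T$ be the parts of $Z$ where $|A(x)|=s$ and $|A(x)|=t+1$, respectively. Thus $C_B=Z\setminus T$, and $T$ may be empty.

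The set $Z$ is locally closed. More precisely, it is open in the closed set $L$ of configurations in which all of $B$ and at least $s$ points of $X$ are located at $x_v$. To see this, let $x'\in L$ be close to $x\in Z$. The cluster of $v$ in $x'$ is $A'\cup B$ with $A'\subset A(x)$ and $|A'|\geq s$. Any other cluster of $x'$ lies either in an allowed cluster of $x$ or in $A(x)\setminus A'$. The latter set has at most $t+1-s$ elements, so it is allowed by \eqref{facts}. Hence $x'\in Z$.

The inclusion $A(x')\subset A(x)$ also shows that a condition on $A(x)$ defines an open subset of $Z$ if it passes to subsets, and a closed subset if it passes to supersets. In particular, $S$ and $C_B$ are open in $Z$. It shows as well that each of $S$ and $T$ is the topological disjoint union of its pieces $M_{A\cup B}$. The next lemma says that these two extreme layers account for all the cohomology of $C_B$.

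\begin{lemma}\label{ends}
Extension by zero and $\delta$ give a surjection $H_c^k(S)\oplus H_c^{k-1}(T)\to H_c^k(C_B)$.
\end{lemma}

\begin{proof}
For open $O\subset Z$, write $[O]$ for the image of $H_c^*(O)$ in $H_c^*(Z)$. The kernel of $H_c^*(C_B)\to H_c^*(Z)$ is the image of $\delta$, so it suffices to prove $[C_B]\subset[S]$. For $W\subset X$, consider the open set
\[
O_W=\{x\in Z: A(x)\subset W,\ |A(x)|\leq t\}.
\]
Since $O_X=C_B$ and $O_\emptyset\subset S$, it is enough to show that
\begin{equation}\label{step}
[O_W]\subset[O_{W\setminus u}]+[S]\qquad\text{for }u\in W.
\end{equation}
The idea is to stop counting $u$. Put
\begin{align*}
O&=\{x\in Z: A(x)\subset W,\ |A(x)\setminus u|\leq t\},\\
G&=\{x\in O: |A(x)\setminus u|\geq s\},\\
D&=\{x\in G: u\in A(x)\}.
\end{align*}
Then $O$ is open in $Z$ and contains $O_W$, while $G$ and $D$ are closed in $O$.

Let $\widetilde D$ be the set of configurations obtained from those in $D$ by moving $u$ to an arbitrary location. The coordinate $x_u-x_v$ identifies $\widetilde D$ with $D\times\R^d$ and $D$ with $D\times\{0\}$. Moving $u$ to $x_v$ takes $G$ into $D$, and it follows that $G=\widetilde D\cap Z$. Since $\widetilde D\subset L$ and $Z$ is open in $L$, the set $G$ is open in $\widetilde D$. By (C2), the restriction $H_c^*(O)\to H_c^*(D)$ factors as
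\[
H_c^*(O)\to H_c^*(G)\to H_c^*(D\times\R^d)\to H_c^*(D),
\]
so it is zero by (C3). Now (C1) gives $[O_W]\subset[O]=[O\setminus D]$.

Finally, $O\setminus D$ is the disjoint union of two open sets. The part where $u\notin A(x)$ is $O_{W\setminus u}$. The part where $u\in A(x)$ has $|A(x)\setminus u|<s$, so it is a union of pieces of $S$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Combine Lemma \ref{move} with \eqref{pieces}. If $s=t$, then $C_B=S$; if $s<t$, apply Lemma \ref{ends} to $C_B$. We obtain a surjection
\begin{equation}\label{final}
\bigoplus_N Q^{k-1}(M_N)\ \oplus\ \bigoplus_{N'}Q^{k-2}(M_{N'})\to Q^k(M(V)),
\end{equation}
in which no subset of $V$ occurs twice. Each $N$ is a pair containing a hard point or, by \eqref{facts}, a colored set of critical type. Each $N'$ is a colored set of type $(t+1,b)$ arising from some $B$ with $s<t$. For such a $B$, the vector $(t,b)\notin I$ is not critical, since $(s,b)\notin I$. So the type of $N'$ has the form
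\begin{equation}\label{corner}
(\ell_1+1,\ell_2+1),\qquad\text{where }\vec\ell\in I\text{ and }\vec\ell+\vec e_2\notin I\cup\C.
\end{equation}
When $Y=\emptyset$, we get \eqref{final}, with no sets $N'$, from Lemma \ref{dec} for the ideal $\{a:(a,0)\in I\}$, since every ideal of $\N$ is decreasing. Thus Lemma \ref{hard} applies.

Now let $V$ be a colored set of type $\vec n$ with $|V|\geq2$. Only a summand indexed by $V$ itself can contribute to \eqref{final}. Hence $Q^*(M(V))$ is zero or is spanned by the image $g_V$ of a generator of $H_c^d(M_V;\Z)$. Suppose it is nonzero. If $V$ is one of the sets $N$, then $\vec n\in\C$ and $g_V$ has degree $d+1$, so its dual has degree $(w_{\vec n}-1)d-1$. Otherwise $\vec n$ has the form \eqref{corner}, and in particular is not critical. The same argument with the colors exchanged then gives $\vec\ell+\vec e_1\notin I\cup\C$, so $\vec\ell\in\D$. Here $g_V$ has degree $d+2$, and its dual has degree
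\[
(w_{\vec\ell}+2)d-(d+2)=(w_{\vec\ell}+1)d-2.
\]
Lemma \ref{generate} completes the proof.
\end{proof}

\begin{remark}
Although the theorems do not require it, the generators can be identified up to sign with the local classes of \cite{Kos}. For critical type, $M(V)$ is the complement of the diagonal, and $g_V$ is dual to the sphere linking the diagonal.

For $\vec\ell\in\D$, we may exchange colors so that $(\ell_1+1,0)\in I$, since $I$ is not rectangular. The relevant piece is $C_Y$, with $T=M_V$. Let $F$ be the linear subspace where all points of $Y$ coincide, with $M_V$ removed. It contains $C_Y$ and is a closed submanifold of the open set $P'=M(V)\cup C_Y$. By naturality of $\delta$, the class $g_V$ is the image of a generator under
\[
H_c^d(M_V)\xrightarrow{\ \delta\ }H_c^{d+1}(F)\xrightarrow{\ \delta\ }H_c^{d+2}(P'\setminus F)\to H_c^{d+2}(M(V)).
\]
Dually, the first map produces the sphere $S^{(\ell_1+1)d-1}\subset F$ linking the diagonal, and the second replaces each of its points by a small normal sphere $S^{\ell_2d-1}$. This product of spheres is Kosar's class $\{x_1,\ldots,x_{\ell_1+1},\{y_1,\ldots,y_{\ell_2+1}\}\}$.
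\end{remark}

\section{Further Questions}\label{further}

Section \ref{split} and the decomposition \eqref{pieces} apply to any number of colors, with $X$ the set of colored points whose color differs from that of $v$. The type of $A$ then ranges over a difference of two ideals of $\N^{m-1}$ rather than over an interval. What replaces Lemma \ref{ends} for such a region? An answer for $m=3$ would have to account for the additional classes described in \cite[Section 6]{Kos}.

\end{document}
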